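\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,times,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Mean Estimation with Fisher Information Rate\\ from Far Fewer Samples than Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

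\begin{abstract}
The empirical mean of $n$ samples in $\R^d$ with covariance $\Sigma$ has squared error $\Tr(\Sigma)/n$. If the distribution is known up to translation, the best error is asymptotically $\Tr(\I^{-1})/n$, where $\I$ is the Fisher information matrix. The known finite-sample version of this statement, which uses the $r$-smoothed Fisher information $\I_r$, requires $n\gtrsim d$. We show that $\mathrm{polylog}(d)$ samples give squared error $(1+\eps)\Tr(\I_r^{-1})/n$ for \emph{every} distribution with bounded covariance, however its coordinates depend on each other. For subgaussian distributions the number of samples does not depend on $d$ at all, and one Newton step suffices. In that case the distribution need not be known or symmetric, provided it lies in a class of metric entropy $o(d)$. Our main tool is that every Gaussian denoising problem has a nearly optimal denoiser whose Lipschitz constant is independent of the dimension.
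\end{abstract}

\section{Introduction}

Estimating a mean is the simplest task in high-dimensional statistics. Given samples $X_i=\mu+Z_i$ in $\R^d$, where the noise has mean zero and covariance $\Sigma$, the empirical mean has squared error $\Tr(\Sigma)/n$. This holds for every $n$ and $d$.

Knowing the noise distribution $f$ can help a great deal. Its Fisher information is $\I=\E[s(Z)s(Z)^\top]$, where $s=\nabla\log f$ is the score. The Cram\'er--Rao bound says that no unbiased estimator beats $\Tr(\I^{-1})/n$, which can be far below $\Tr(\Sigma)/n$. Efficient estimators approach this bound as $n\to\infty$ with $f$ fixed.

In one dimension there are finite-sample versions of this theory, for known $f$ \cite{GLPV22} and for unknown symmetric $f$ \cite{GLPsym}. In $d$ dimensions the guarantee of \cite{GLPhd} needs $n\gtrsim d$, and the reason is easy to see. These estimators refine an initial estimate by a Newton step, and they are analyzed by a Taylor expansion around $\mu$. When $n\ll d$, the initial error has norm of order $\sqrt{d/n}\gg1$. The distributions centered at $\mu$ and at the initial estimate are then nearly singular, and the expansion says nothing.

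Yet $n\ll d$ is the usual situation when, for example, the samples are repeated measurements of one large image. If the noise coordinates are independent, each can be treated separately. The question is what happens in general: does Fisher information still control the error when $n\ll d$ and the noise has arbitrary dependence? We show that it does.

\paragraph{Smoothed Fisher information.}
Even for $d=1$, a finite sample cannot exploit very fine features of $f$. Following \cite{GLPV22,GLPhd,GLPsym}, let $\I_r$ be the Fisher information of $f_r=f*\N(0,r^2I)$, and write
\[
T_r=\Tr(\I_r^{-1}).
\]
If $\Sigma\preceq\sigma^2I$, then $r^2d\le T_r\le(\sigma^2+r^2)d$. Where $T_r$ falls in this range depends on the joint law of all the coordinates. For instance, every discrete $f$ of Shannon entropy $H$ has $T_r\le 2r^2d+8\sigma^2H$ for $r\le\sigma$ (Proposition~\ref{prop:entropy}), even when $\Sigma=\sigma^2I$.

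\paragraph{Our results.}
Throughout, $f$ has mean zero, $0<r\le\sigma$, $\eps\in(0,1)$, and $C$ is a large enough universal constant. The \emph{Pitman estimator} is the translation-equivariant estimator of least mean squared error. When $f$ has a density, it is the posterior mean under a flat prior. It has no parameters.

\begin{theorem}\label{thm:main}
Let $f$ be any distribution on $\R^d$ with covariance $\Sigma\preceq\sigma^2I$. If
$n\ge\left(\frac{C\sigma\log(2dn)}{\eps r}\right)^{18}$,
then the Pitman estimator satisfies
\[
\E\norm{\wh\mu-\mu}^2\le(1+\eps)\frac{\Tr(\I_r^{-1})}{n}.
\]
\end{theorem}

For fixed $\eps$ and $\sigma/r$, this lowers the number of samples from $\Omega(d)$ to $\mathrm{polylog}(d)$, under the same moment assumption as \cite{GLPhd}. When $f$ has finite Fisher information, the optimal equivariant risk is now pinned between $\Tr(\I^{-1})/n$ and $(1+\eps)\Tr(\I_r^{-1})/n$, with $r$ decaying polynomially in $n$. The leading constant survives at high confidence.

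\begin{corollary}\label{cor:hp}
Let $f$ be as above, $\delta\in(0,1)$ and $L=\log\frac2\delta$. If $n\ge L\left(\frac{C\sigma\log(2dn)}{\eps r}\right)^{21}$, there is an estimator, depending on $f$, such that with probability $1-\delta$,
\[
\norm{\wh\mu-\mu}\le(1+\eps)\sqrt{\frac{T_r}{n}}+\frac{C\sigma}{\eps^2}\sqrt{\frac Ln}.
\]
\end{corollary}

Call $f$ \emph{$\sigma$-subgaussian} if $\E e^{\ip{t,Z}}\le e^{\sigma^2\norm t^2/2}$ for all $t$. For such noise the dimension disappears, and the estimator is a single Newton step from the empirical mean. The step uses a regularized score, whose evaluation is a strongly convex minimization problem.

\begin{theorem}\label{thm:subg}
Let $f$ be $\sigma$-subgaussian and $n\ge\left(\frac{C\sigma}{\eps r}\right)^{48}$. In every dimension, Algorithm~\ref{alg:subg}, run with accuracy parameter a small constant times $\eps$, satisfies $\E\norm{\wh\mu-\mu}^2\le(1+\eps)T_r/n$.
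\end{theorem}

In one dimension, the Fisher information rate is impossible for a general unknown $f$ \cite{DLSV}, which is why \cite{GLPsym} assumes symmetry. In high dimension, a bound on the size of the class of possible noise laws can replace symmetry. Let $W_2$ denote the Wasserstein distance.

\begin{theorem}\label{thm:unknown}
Let $n\ge\left(\frac{C\sigma}{\eps r}\right)^{48}$. Let $\F$ be a class of $\sigma$-subgaussian distributions that is covered by $N$ sets of $W_2$-diameter at most $\sigma\sqrt d/n$. There is one estimator such that, for every $f\in\F$,
\[
\left(\E\norm{\wh\mu-\mu}^2\right)^{1/2}\le(1+\eps)\sqrt{\frac{T_r(f)}{n}}+C\sigma\sqrt{\frac{\log(2N)}{\eps n}}.
\]
\end{theorem}

So not knowing $f$ is asymptotically free when $\log N=o(d)$, for fixed $\eps$ and $\sigma/r$. For example, if $\F$ is parametrized by the unit ball of $\R^p$ and is $O(\sigma\sqrt d)$-Lipschitz in $W_2$, then $\log N=O(p\log n)$. Proposition~\ref{prop:lower} shows that a term of order $\sigma\sqrt{\log N/n}$ is necessary.

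We have not optimized the exponents, and they are far from practical. Our bounds concern the Euclidean norm of the error, not each direction separately. We do not claim that the estimators in Theorem~\ref{thm:main}, Corollary~\ref{cor:hp} or Theorem~\ref{thm:unknown} are efficiently computable. Whether Theorem~\ref{thm:main} needs the $\log d$ is an open question.

\section{Related Work}

The Pitman estimator \cite{Pitman} attains the Cram\'er--Rao bound asymptotically for a fixed distribution \cite{PortStone}; see \cite{KYBM} for its finite-sample variance. Stone \cite{Stone} obtained the same asymptotics for unknown symmetric distributions. The classical theory with a growing number of parameters, such as \cite{Portnoy}, takes $n$ much larger than $d$.

Smoothed Fisher information was introduced by Gupta, Lee, Price and Valiant \cite{GLPV22}, and Gupta, Lee and Price \cite{GLPsym} used it for a finite-sample form of Stone's theorem. The closest work to ours is their high-dimensional paper \cite{GLPhd}. It has the same leading term $(1+\eps)\sqrt{T_r/n}$, a simple estimator, and a deviation term with $\norm{\I_r^{-1}}$ where we have $\sigma^2$. Its sample size is at least linear in the effective dimension of $\I_r^{-1}$, which is $\Omega(d)$ for fixed $\sigma/r$. We know of no earlier guarantee at this rate for general $f$ with $n=o(d)$. Other recent work compares location and regression estimators with two-point testing bounds, for scalar noise under shape constraints \cite{CV,WG,CS}.

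For the variance rate $\Tr(\Sigma)/n$, dimension-free guarantees are well established \cite{LM}, and the sharp constants have been studied in \cite{LV,GHP,Rubtsov}. Theorems~\ref{thm:main} and~\ref{thm:subg} show that the Fisher information rate is nearly as insensitive to the dimension.

Our proofs borrow several ideas. Bounding a Wasserstein distance along a Gaussian interpolation is due to Otto and Villani \cite{OV}, and infimal convolutions play a related role in \cite{BGL}. The effect of smoothing on $W_2$ is studied in \cite{CNW}. Choosing a good noise level by averaging is standard in stochastic localization \cite{Eldan,EAM}, and bounding a conditional mean by mutual information is as in \cite{RZ}. Lemma~\ref{lem:lip} is related to the Wasserstein continuity of entropy \cite{PW}, but we have not seen it before. It may be useful for diffusion models, where Lipschitz scores are often assumed \cite{CCL}.

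\section{Proof Sketch}

In this section we treat $\eps$ and $\sigma/r$ as constants and take $\sigma=1$. The target error is then $d/n$, up to the constant we are trying to get right.

\paragraph{Background: a Gaussian initial estimate.}
Suppose we were handed $Y\sim\N(\mu,\kappa r^2I)$ for a small $\kappa$. Adding fresh noise $W_j\sim\N(0,(1-\kappa)r^2I)$ makes each residual $X_j-Y+W_j$ distributed \emph{exactly} as $f_r$. The error of $Y$ has become part of the smoothing. The Newton step from $Y$ can then be analyzed by a Hermite expansion in place of a Taylor expansion. The linear term cancels, and the remaining terms contribute $\kappa^2T_r$. So $\kappa\ll n^{-1/2}$ is enough, in any dimension. The whole problem is to do without $Y$.

\paragraph{Our setting: a nearly Gaussian initial estimate.}
An estimate built from $n\ll d$ samples can be far from Gaussian in total variation. We ask only that it be close to Gaussian in $W_2$, with squared distance $o(d/n)$. This is useful if the estimator that consumes $Y$ is Lipschitz in $Y$. Optimal denoisers are not Lipschitz, since they can jump between distant explanations of the data. We show that a proximal step repairs this, at the price of a slightly higher noise level.

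An error $e$ plus Gaussian noise is close in $W_2$ to the noise alone whenever $e$ cannot be predicted from the sum. For subgaussian $f$, the error of the empirical mean has this property, which gives Theorem~\ref{thm:subg}.

\paragraph{Heavy tails.}
With only a covariance bound, the empirical mean can have sparse or otherwise structured errors that remain visible through a lot of noise. We remove them one scale at a time. Given a Gaussian estimate of variance $v$, we subtract from each of $m$ fresh samples the part of its noise that can be predicted at a scale larger than $v$. The average of what remains is nearly unpredictable, and it yields a nearly Gaussian estimate of variance $v/8$. At a typical scale the squared $W_2$ error is $O(dm^{-4/3})$, which is smaller than $d/m$ by a polynomial factor.

There are $O(\log(dn))$ scales, and composing that many Lipschitz maps would destroy this gain. We therefore run the induction on the \emph{optimal risk}, using a new Lipschitz denoiser at every scale. The errors then add rather than multiply.

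\paragraph{Comparison to \cite{GLPhd,GLPsym}.}
The Newton step is theirs. They need the initial error to be small in norm compared with $r$. We let it be much larger than $r$ and control its distribution.

We close the section by proving the entropy bound quoted above, using the standard facts listed in Appendix~\ref{app:facts}.

\begin{proposition}\label{prop:entropy}
If $f$ is discrete with entropy $H$ nats and $\Sigma\preceq\sigma^2I$, then $T_r\le2r^2d+8\sigma^2H$.
\end{proposition}
\begin{proof}
Let $K=\E\Cov(Z\mid Z+rG)$ with $G$ standard Gaussian. By (F1) and (F2), $H\ge\Tr(K)/(2r^2)$, so at most $4H$ eigenvalues of $K$ exceed $r^2/2$. By (F4), $\I_r=r^{-2}I-r^{-4}K$. The corresponding eigenvalues of $\I_r^{-1}$ are at most $\sigma^2+r^2\le2\sigma^2$, and the others are at most $2r^2$.
\end{proof}

\section{Key Steps in Proof}

We state the steps here and prove them in the Appendix.

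\paragraph{Notation.}
We write $Z\sim f$, and $G$ for an independent standard Gaussian vector. The score of $f_r$ is $s_r$. For a random vector $A$, let $\mmse_A(v)=\E\norm{A-\E[A\mid A+\sqrt vG]}^2$. We apply $W_2$ to random vectors, meaning their laws.

Let $\D_n=(X_i-X_1)_{i\le n}$. The error of any equivariant estimator differs from $Z_1$ by a function of $\D_n$ and its own randomness. Hence the Pitman estimator is $\wh\mu_n=X_1-\E[Z_1\mid\D_n]$. Its error $A_n$ satisfies $\E[A_n\mid\D_n]=0$, and comparison with the empirical mean gives $\Cov(A_n)\preceq\Sigma/n$.

Let $M(n,v)$ be the least mean squared error of a randomized equivariant estimator that sees $n$ samples and an independent $Y\sim\N(\mu,vI)$. In the same way,
\begin{equation}\label{eq:M}
M(n,v)=\E\norm{A_n-\E[A_n\mid\D_n,\,A_n+\sqrt vG]}^2.
\end{equation}
It is nondecreasing in $v$. Our goal is to bound $M(n,\infty)=\E\norm{A_n}^2$.

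\subsection{Local Estimation}

For $U=Z+\zeta$ with $\zeta\sim\N(0,r^2I)$ independent of $Z$, and a square-integrable map $\psi:\R^d\to\R^d$, define the matrix $B_\psi=r^{-2}\E[\psi(U)\zeta^\top]$.

\begin{algorithm}[H]
\caption{Local Estimation}\label{alg:local}
\textbf{Input:} samples $X_1,\dots,X_n$, initial estimate $Y$, map $\psi$, radius $r$, and $\kappa\in(0,1)$.
\begin{enumerate}
\item Draw independent $W_j\sim\N(0,(1-\kappa)r^2I)$.
\item Return $\wh\mu=Y+\frac1n\sum_j\psi(X_j-Y+W_j)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Local estimation]\label{lem:local}
Suppose $\E\psi(U)=0$, $B_\psi=I$, and $Y\sim\N(\mu,\kappa r^2I)$ is independent of the samples. Then Algorithm~\ref{alg:local} has $\E\norm{\wh\mu-\mu}^2\le(\frac1n+\kappa^2)\E\norm{\psi(U)}^2$. In particular, $M(n,\kappa r^2)\le(\frac1n+\kappa^2)T_r$.
\end{lemma}

\subsection{Lipschitz Denoisers}

Let $A$ have mean zero and finite second moment, and let $p$ be the density of $A+\sqrt vG$. The function $\phi(y)=v\log p(y)+\norm y^2/2$ is convex, and its gradient is the optimal denoiser. Define the \emph{proximal denoiser}
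\begin{equation}\label{eq:prox}
g(y)=\frac{y-x_y}{\eta},\qquad x_y=\argmin_x\Big\{\phi(x)+\frac{\norm{x-y}^2}{2\eta}\Big\}.
\end{equation}

\begin{lemma}[Lipschitz denoiser]\label{lem:lip}
For $\eta\in(0,\frac12]$, the map $g$ is $(1/\eta)$-Lipschitz and
\[
\E\norm{g(A+\sqrt vG)-A}^2\le\mmse_A\Big(\frac{v}{(1-\eta)^2}\Big)+\eta\,\E\norm A^2.
\]
\end{lemma}

Applying this to the error of the Pitman estimator shows that a nearly Gaussian estimate is almost as useful as a Gaussian one.

\begin{lemma}[Nearly Gaussian estimates]\label{lem:robust}
Let $P$ be an equivariant estimator, independent of $n$ further samples, with $W_2(P-\mu,\sqrt vG)\le\Delta$. For $\eta\in(0,\frac12]$, some equivariant estimator based on $P$ and these samples has root mean squared error at most
\[
\sqrt{M(n,4v)+\eta\sigma^2d/n}+\Delta/\eta.
\]
\end{lemma}

\subsection{Changing Scale}

\begin{algorithm}[H]
\caption{Refining a Gaussian Estimate}\label{alg:refine}
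\textbf{Input:} samples $X_1,\dots,X_m$ and an independent $Y\sim\N(\mu,vI)$.
\begin{enumerate}
\item Set $\kappa=m^{-2/3}$ and $u=v/\kappa$. Let $D(y)=\E[Z\mid Z+\sqrt uG=y]$ and $B=u^{-1}\E\Cov(Z\mid Z+\sqrt uG)$.
\item Draw independent $W_j\sim\N(0,(1-\kappa)uI)$ and $\nu\sim\N(0,\frac v8I-vB^2)$.
\item Return $P=\frac1m\sum_j\big(X_j-D(X_j-Y+W_j)\big)+\nu$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[One scale]\label{lem:scale}
If $m\ge3$ and $v\ge4\sigma^2m^{-2/3}$, then Algorithm~\ref{alg:refine} is well defined and, with $w=18m^{-1/3}$,
\[
W_2\big(P-\mu,\sqrt{v/8}\,G\big)^2\le\frac{\mmse_Z(u)-\mmse_Z(e^{-w}u)}{m}+\frac{\sigma^2d}{m^{4/3}}.
\]
\end{lemma}

The induction ends at a scale where the Gaussian estimate is almost worthless.

\begin{lemma}[Coarsest scale]\label{lem:top}
For $n\ge5$, we have $M(n,\infty)\le M(n,v)+21\sigma^4d^2/v$.
\end{lemma}

\subsection{Global Estimation}

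Lemmas~\ref{lem:robust} and~\ref{lem:scale} say that $m$ extra samples make up for doubling the variance of $Y$. Starting from Lemma~\ref{lem:local}, we double it until Lemma~\ref{lem:top} applies. This proves Theorem~\ref{thm:main} (Appendix~\ref{app:global}).

For subgaussian noise one scale is enough, and we can apply Lemma~\ref{lem:lip} directly to the score.

\begin{lemma}[Lipschitz score]\label{lem:score}
There are a radius $\rho\in[r/2,r]$ and a $\Lambda$-Lipschitz map $\psi$, with $\Lambda=O(\eps^{-2}(\sigma/r)^{10})$, such that at radius $\rho$,
\[
\E\psi(U)=0,\qquad B_\psi=I,\qquad\E\norm{\psi(U)}^2\le(1+\eps)^2T_r.
\]
Here $\psi(y)$ is an affine function of $y$ and of the proximal denoiser $g(y)$ for $Z$.
\end{lemma}

\begin{algorithm}[H]
\caption{Global Estimation for Subgaussian Noise}\label{alg:subg}
\textbf{Input:} samples $X_1,\dots,X_n$, accuracy $\eps$, and $\rho,\psi$ from Lemma~\ref{lem:score}.
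\begin{enumerate}
\item Set $m=\lceil\eps n\rceil$ and $\kappa=\sqrt{\eps/n}$. Let $Y$ be the mean of the first $m$ samples plus $\N(0,\kappa\rho^2I)$ noise.
\item Return the output of Algorithm~\ref{alg:local} on the remaining samples, with inputs $Y,\psi,\rho,\kappa$.
\end{enumerate}
\end{algorithm}

This estimator is Lipschitz in the samples, so it tolerates small errors in $f$. For Theorem~\ref{thm:unknown}, we run it once for each set in the cover and choose among the outputs with held-out samples.

\appendix

\section{Properties of Smoothed Distributions}\label{app:facts}

We use the following standard facts. Here $A$ has finite second moment.

\begin{itemize}
\item[(F1)] $\mmse_A(v)$ is nondecreasing in $v$. Two observations of $A$ with independent Gaussian noise of variances $v_1,v_2$ are equivalent to one of variance $(1/v_1+1/v_2)^{-1}$.
\item[(F2)] The mutual information satisfies $\frac{d}{dt}I(A;tA+G)=t\,\mmse_A(1/t^2)$ for $t>0$ \cite{GSV}.
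\item[(F3)] If $\E\norm A^4<\infty$, then $\E\norm{A-\E A}^2-\mmse_A(v)=\int_0^{1/v}\E\norm{\Cov(A\mid\sqrt\lambda A+G)}_F^2\,d\lambda$ \cite{PP,Eldan}.
\item[(F4)] For $U=Z+\zeta$ with $\zeta\sim\N(0,r^2I)$, we have $s_r(U)=-r^{-2}\E[\zeta\mid U]=r^{-2}(\E[Z\mid U]-U)$. Hence $\I_r=r^{-2}I-r^{-4}\E\Cov(Z\mid U)$. Also $r^2I\preceq\I_r^{-1}\preceq(\sigma^2+r^2)I$, and $\I_r^{-1}$ is nondecreasing in $r$.
\item[(F5)] If a weakly continuous curve of laws $p_t$ with finite second moments solves $\partial_tp_t+\nabla\cdot(p_tb_t)=0$ weakly, then $W_2(p_s,p_{s'})\le\int_s^{s'}\norm{b_t}_{L^2(p_t)}\,dt$ \cite[Theorem 8.3.1]{AGS}.
\end{itemize}

The function $F(t)=\mmse_Z(e^t)$ is nondecreasing with values in $[0,\sigma^2d]$. Therefore, for $w>0$,
\begin{equation}\label{eq:average}
\int_\R\big(F(t)-F(t-w)\big)\,dt\le w\sigma^2d.
\end{equation}

\begin{lemma}[Transport]\label{lem:transport}
Let $q(t)=\E\norm{\E[A\mid tA+G]}^2$. Then $q$ is nondecreasing on $[0,\infty)$, and for $0\le a\le1$,
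\[
W_2(aA+G,\,A+G)^2\le(1-a)\int_a^1q(t)\,dt.
\]
In particular, $W_2(A+\sqrt vG,\sqrt vG)^2\le\E\norm{\E[A\mid A+\sqrt vG]}^2$ for every $v>0$.
\end{lemma}
\begin{proof}
Monotonicity follows from (F1). For a smooth compactly supported $h$, we have $\frac d{dt}\E h(tA+G)=\E\ip{\nabla h(tA+G),A}$. So the law of $tA+G$ solves the continuity equation with $b_t(y)=\E[A\mid tA+G=y]$. Apply (F5) and Cauchy--Schwarz. For the last claim, take $a=0$ and rescale.
\end{proof}

\section{Local Estimation}

\begin{lemma}[Hermite expansion]\label{lem:hermite}
Let $U=Z+\xi+W$, where $\xi\sim\N(0,\kappa r^2I)$ and $W\sim\N(0,(1-\kappa)r^2I)$ are independent of each other and of $Z$. If $\E\norm{\psi(U)}^2<\infty$, then
\[
\E[\psi(U)\mid\xi]=\E\psi(U)+B_\psi\xi+R(\xi),\qquad\E\norm{R(\xi)}^2\le\kappa^2\,\E\norm{\psi(U)}^2.
\]
\end{lemma}
\begin{proof}
Let $\zeta=\xi+W$, and expand $\E[\psi(U)\mid\zeta]=\sum_{\ell\ge0}h_\ell(\zeta)$ into Hermite components of degree $\ell$. Then $h_0=\E\psi(U)$, $h_1(\zeta)=B_\psi\zeta$, and $\sum_\ell\E\norm{h_\ell}^2\le\E\norm{\psi(U)}^2$. The correlation between $\xi$ and $\zeta$ is $\sqrt\kappa$. By Mehler's formula, the variables $\E[h_\ell(\zeta)\mid\xi]$ are orthogonal, with squared norms $\kappa^\ell\,\E\norm{h_\ell}^2$. Let $R$ be their sum over $\ell\ge2$.
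\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $\xi=\mu-Y$ and $U_j=Z_j+\xi+W_j$. The error is $\frac1n\sum_j\psi(U_j)-\xi$. Given $\xi$, the $U_j$ are i.i.d., and the error has mean $R(\xi)$ by Lemma~\ref{lem:hermite}. Its conditional variance is on average at most $\frac1n\E\norm{\psi(U)}^2$. This proves the first claim.

For the second, take $\psi^*=-\I_r^{-1}s_r$. It has mean zero and $\E\norm{\psi^*(U)}^2=T_r$. By (F4), $B_{\psi^*}=\I_r^{-1}\E[s_r(U)s_r(U)^\top]=I$.
\end{proof}

\section{Lipschitz Denoisers}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
By scaling, assume $v=1$. Let $Y_t=tA+G$. After adding a constant,
\[
\phi(y)=\log\E\exp\big(\ip{y,A}-\norm A^2/2\big).
\]
This is the log-density of $Y_1$ with respect to the law of $G$. It is convex, and $\nabla\phi(y)=D(y):=\E[A\mid Y_1=y]$. Since $-\E\norm A^2/2\le\phi(y)\le\norm y^2/2$, all expectations below are finite.

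Let $\phi_\eta(y)$ be the minimum value in \eqref{eq:prox}. This is the Moreau envelope of $\phi$. Its gradient is $g$, which is $(1/\eta)$-Lipschitz \cite{Moreau}. We bound $\E\phi_\eta(Y_1)$ from both sides.

For the lower bound, convexity gives
\[
\phi_\eta(y)=\phi(y-\eta g(y))+\tfrac\eta2\norm{g(y)}^2\ge\phi(y)-\eta\ip{D(y),g(y)}+\tfrac\eta2\norm{g(y)}^2.
\]
Let $\mathcal K(t)$ be the KL divergence of $Y_t$ from $G$, so that $\mathcal K(1)=\E\phi(Y_1)$. Since $\E\ip{D(Y_1),g(Y_1)}=\E\ip{A,g(Y_1)}$, we get
\begin{equation}\label{eq:lower}
\E\phi_\eta(Y_1)\ge\mathcal K(1)+\tfrac\eta2\big(\E\norm{g(Y_1)-A}^2-\E\norm A^2\big).
\end{equation}

For the upper bound, let $a=1-\eta$. Couple $Y_1$ optimally with a vector $Y'$ distributed as $Y_a$, and use $x=Y'$ in \eqref{eq:prox}. By Lemma~\ref{lem:transport},
\[
\E\phi_\eta(Y_1)\le\E\phi(Y_a)+\frac{W_2(Y_a,Y_1)^2}{2\eta}\le\E\phi(Y_a)+\frac12\int_a^1q(t)\,dt.
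\]
The difference $\mathcal K(a)-\E\phi(Y_a)$ is the KL divergence of $Y_a$ from $Y_1$, so it is nonnegative. Moreover $\mathcal K(t)=\frac{t^2}2\E\norm A^2-I(A;Y_t)$, so (F2) gives $\mathcal K'(t)=t\,q(t)$. As $a\ge\frac12$ and $q$ is nondecreasing,
\begin{equation}\label{eq:upper}
\E\phi_\eta(Y_1)\le\mathcal K(1)-\int_a^1\big(t-\tfrac12\big)q(t)\,dt\le\mathcal K(1)-\tfrac\eta2(1-\eta)\,q(a).
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper},
\[
\E\norm{g(Y_1)-A}^2\le\E\norm A^2-(1-\eta)q(a)=\mmse_A(a^{-2})+\eta\,q(a).
\]
Finally, $q(a)\le\E\norm A^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Let $g_{\D}$ be the proximal denoiser \eqref{eq:prox} for the conditional law of $A_n$ given $\D_n$, which has mean zero. The estimator $\wh\mu_n-g_\D(\wh\mu_n-P)$ is equivariant, with error
\[
A_n-g_\D\big(A_n-(P-\mu)\big).
\]
Couple $P-\mu$ optimally with $-\sqrt vG$, independently of the $n$ samples. Replacing the former by the latter changes the error by at most $\Delta/\eta$ in $L^2$. After the replacement, Lemma~\ref{lem:lip} and \eqref{eq:M} bound the mean squared error by $M(n,4v)+\eta\,\E\norm{A_n}^2$, and $\E\norm{A_n}^2\le\sigma^2d/n$.
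\end{proof}

\section{Changing Scale}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
We have $0\preceq B\preceq(\sigma^2/u)I$, so $vB^2\preceq(\kappa^2\sigma^4/v)I\preceq\frac v{16}I$. Thus $\nu$ is well defined, and we may write it as a sum $\nu_1+\nu_2$ of independent vectors, where
\[
\nu_1=\frac1m\sum_jV_j,\qquad V_j\sim\N\big(0,\tfrac{mv}{16}I\big)\text{ i.i.d.},\qquad\nu_2\sim\N\big(0,\tfrac v{16}I-vB^2\big).
\]

Put $\xi=\mu-Y$ and $U_j=Z_j+\xi+W_j$. We use Lemma~\ref{lem:hermite} at radius $\sqrt u$ with $\psi=D$. Here $\E D(U)=0$ and
\[
B_D=u^{-1}\E[D(U)(U-Z)^\top]=u^{-1}\big(\Sigma-\E[D(U)D(U)^\top]\big)=B.
\]
So $\E[D(U_j)\mid\xi]=B\xi+R(\xi)$, with $\E\norm R^2\le\kappa^2\sigma^2d$. Define
\[
e=\frac1m\sum_j\big(Z_j-D(U_j)\big)+B\xi,\qquad\text{so that}\qquad P-\mu=e+\nu_1+(\nu_2-B\xi).
\]

Without $e$, the right side has law exactly $\N(0,\frac v8I)$. Apply Lemma~\ref{lem:transport} to $e+\nu_1$ conditionally on $\xi$. Adding the conditionally independent vector $\nu_2-B\xi$ does not increase $W_2$, and $W_2^2$ is jointly convex under mixing. Hence
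\[
W_2\big(P-\mu,\sqrt{v/8}\,G\big)^2\le\E\norm{\E[e\mid\xi,\,e+\nu_1]}^2\le\E\norm{\E[e\mid\m{G}]}^2,
\]
where $\m{G}$ is the $\sigma$-field generated by $\xi$ and all the vectors $Z_j+W_j$ and $Z_j+V_j$. The second inequality holds because $e+\nu_1$ is $\m{G}$-measurable.

Now $\E[e\mid\m{G}]=\frac1m\sum_jQ_j+B\xi$, where
\[
Q_j=\E[Z_j\mid Z_j+W_j,\,Z_j+V_j]-D(U_j).
\]
Given $\xi$, the $Q_j$ are i.i.d.\ with mean $-B\xi-R(\xi)$. Therefore
\[
\E\norm{\E[e\mid\m{G}]}^2\le\tfrac1m\E\norm{Q_1}^2+\kappa^2\sigma^2d.
\]
The vector $Q_1$ is the difference between $\E[Z_1\mid\m{G}]$ and the coarser conditional expectation $\E[Z_1\mid U_1]$. By orthogonality and (F1), $\E\norm{Q_1}^2=\mmse_Z(u)-\mmse_Z(u')$, where
\[
\frac u{u'}=\frac1{1-\kappa}+\frac{16}{m\kappa}\le1+2m^{-2/3}+16m^{-1/3}\le e^w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Let $e$ be the error of the coordinatewise median of $X_1,\dots,X_5$. If $|e_j|>t$, then three of the five noise values in coordinate $j$ exceed $t$ in absolute value. So $\Pr[|e_j|>t]\le10(\sigma/t)^6$. Integrating gives $\E e_j^4\le21\sigma^4$, and hence $\E\norm e^4\le21\sigma^4d^2$.

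Since $e-A_n$ is a function of $\D_n$, we may replace $A_n$ by $e$ in \eqref{eq:M} and in the formula $M(n,\infty)=\E\norm{A_n-\E[A_n\mid\D_n]}^2$. Every conditional covariance of $e$ satisfies
\[
\E\norm{\Cov(e\mid\cdot)}_F^2\le\E\big(\E[\norm e^2\mid\cdot]\big)^2\le\E\norm e^4.
\]
Now apply (F3) conditionally on $\D_n$.
\end{proof}

\section{Global Estimation}\label{app:global}

In this and the following appendices we take $\eps\le\frac16$ and prove bounds with $1+O(\eps)$ in place of $1+\eps$. Rescaling $\eps$ only changes $C$. We often use $T_r\ge r^2d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\bar v=r^2\sqrt{\eps/n},\qquad
J=\Big\lceil\log_2\frac{42\sigma^4dn}{\eps r^2\bar v}\Big\rceil,\qquad
m=\Big\lfloor\frac{\eps n}J\Big\rfloor,\qquad
\eta=\frac{\eps r^2}{J\sigma^2}.
\]
By the hypothesis on $n$, we have $9\le J=O(\log(2dn))$ and $n\ge(2J\sigma/(\eps r))^{18}$. In particular $m\ge\eps n/(2J)$, which gives
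\begin{equation}\label{eq:mlarge}
m^{2/3}\ge4J^2(\sigma/r)^3\eps^{-2}\sqrt n.
\end{equation}
Let $n_k=n-(J-k)m$, so that $n_0\ge(1-\eps)n$ and $n_J=n$. Let $v_k=2^kv_0$, where $v_0\in[\bar v/2,\bar v]$ is chosen next.

\emph{Choosing the scales.} By \eqref{eq:mlarge}, $v_k\ge\bar v\ge4\sigma^2m^{-2/3}$ for $k\ge1$, so Lemma~\ref{lem:scale} applies with $v=v_k$. Let $\Delta_k^2$ denote its bound. Take $\log v_0$ uniformly at random in its range, an interval of length $\log2$. Then the points $\log(v_km^{2/3})$ are uniform on adjacent intervals of that length. By \eqref{eq:average}, some $v_0$ has
\[
\sum_{k=1}^J\Delta_k^2\le\Big(\frac{18}{\log2}+J\Big)\frac{\sigma^2d}{m^{4/3}}\le\frac{4J\sigma^2d}{m^{4/3}}.
\]
Fix such a $v_0$. By Cauchy--Schwarz and \eqref{eq:mlarge},
\begin{equation}\label{eq:sumdelta}
\frac1\eta\sum_{k=1}^J\Delta_k\le\frac{2J\sigma\sqrt d}{\eta\,m^{2/3}}\le\eps r\sqrt{\frac dn}\le\eps\sqrt{\frac{T_r}n}.
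\end{equation}

\emph{The induction.} Let $a_k=\sqrt{M(n_k,v_k)}$. Given $n_k$ samples and $Y\sim\N(\mu,v_kI)$, run Algorithm~\ref{alg:refine} on $Y$ and $m$ of the samples. Its output is equivariant and independent of the other $n_{k-1}$ samples. Apply Lemma~\ref{lem:robust} with $v=v_k/8$. Since $4v=v_{k-1}$,
\[
a_k\le\sqrt{a_{k-1}^2+\eta\sigma^2d/n_0}+\Delta_k/\eta.
\]
For nonnegative $x,y,z$, we have $\sqrt{(x+y)^2+z}\le\sqrt{x^2+z}+y$. So the recursion unrolls to
\[
a_J\le\sqrt{a_0^2+J\eta\sigma^2d/n_0}+\frac1\eta\sum_{k=1}^J\Delta_k.
\]

\emph{The two ends.} Lemma~\ref{lem:local} with $\kappa=\sqrt{\eps/n}$ gives $a_0^2\le(1/n_0+\eps/n)T_r$. Also $J\eta\sigma^2d=\eps r^2d\le\eps T_r$. With \eqref{eq:sumdelta}, this yields $M(n,v_J)\le(1+O(\eps))T_r/n$. Finally $v_J\ge21\sigma^4dn/(\eps r^2)$, so Lemma~\ref{lem:top} gives $M(n,\infty)\le M(n,v_J)+\eps T_r/n$.
\end{proof}

\section{Subgaussian Noise}

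\begin{proof}[Proof of Lemma~\ref{lem:score}]
Let $H=5\sigma^2/r^2$ and $\eta=\eps^2r^2/(12H^3\sigma^2)$. Use \eqref{eq:average} with $w=-2\log(1-\eta)$, averaging $\log\rho^2$ over an interval of length $\log4$. Since $w/\log4\le2\eta$, some $\rho\in[r/2,r]$ has
\[
\mmse_Z\big(\rho^2/(1-\eta)^2\big)-\mmse_Z(\rho^2)\le2\eta\sigma^2d.
\]
Work at radius $\rho$. Let $D(U)=\E[Z\mid U]$, and let $g$ be the proximal denoiser for $Z$ with $v=\rho^2$. By Lemma~\ref{lem:lip} and orthogonality, $\E\norm{g(U)-D(U)}^2\le3\eta\sigma^2d$.

By (F4), $\norm{\rho^{-2}\I_\rho^{-1}}\le(\sigma^2+\rho^2)/\rho^2\le H$. Define
\[
\psi_0(y)=\rho^{-2}\I_\rho^{-1}(y-g(y)),\qquad\psi^*(y)=\rho^{-2}\I_\rho^{-1}(y-D(y))=-\I_\rho^{-1}s_\rho(y).
\]
Their difference $h=\psi_0-\psi^*$ satisfies $\E\norm{h(U)}^2\le3H^2\eta\sigma^2d=\eps^2r^2d/(4H)$. Set
\[
\psi(y)=\psi_0(y)-\E\psi_0(U)-B_hy.
\]
The identity map and $\psi^*$ both have mean zero and $B=I$. Hence $\E\psi(U)=0$ and $B_\psi=I$.

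By Bessel's inequality, $\norm{B_h}_F^2\le\rho^{-2}\E\norm{h(U)}^2$. Since $\Cov(U)\preceq(\sigma^2+\rho^2)I$, it follows that $\E\norm{B_hU}^2\le H\,\E\norm{h(U)}^2$. So the $L^2$ norm of $\psi-\psi^*$ is at most
\[
(1+\sqrt H)\,\frac{\eps r\sqrt d}{2\sqrt H}\le\eps\sqrt{T_r},
\]
while that of $\psi^*$ is $\sqrt{T_\rho}\le\sqrt{T_r}$.

Finally, $\psi_0$ is $(2H/\eta)$-Lipschitz. Gaussian integration by parts gives $B_h=\E\nabla\psi_0(U)-I$. So $\psi$ is $\Lambda$-Lipschitz with $\Lambda=5H/\eta=O(\eps^{-2}(\sigma/r)^{10})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
Let $e$ be the error of the mean of the first $m$ samples. It is $\tau$-subgaussian with $\tau^2=\sigma^2/m$. By the Donsker--Varadhan inequality, any law at KL divergence $k$ from that of $e$ has a mean of squared norm at most $2\tau^2k$. Apply this to the conditional law of $e$ given $e+\sqrt vG$, with $v=\kappa\rho^2$. By Lemma~\ref{lem:transport},
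\[
W_2(Y-\mu,\sqrt vG)^2\le\E\norm{\E[e\mid e+\sqrt vG]}^2\le2\tau^2I(e;e+\sqrt vG)\le\frac{\tau^4d}{v}.
\]
The output of Algorithm~\ref{alg:local} is $(1+\Lambda)$-Lipschitz in $Y$. Replacing $Y$ by an optimally coupled Gaussian therefore changes it, in $L^2$, by at most
\[
(1+\Lambda)\frac{2\sigma^2\sqrt d}{\eps^{5/4}n^{3/4}r}\le\eps r\sqrt{\frac dn}.
\]
The inequality holds because $n^{1/4}\ge(C\sigma/(\eps r))^{12}$. After the replacement, Lemmas~\ref{lem:local} and~\ref{lem:score} bound the mean squared error by $(\frac1{n-m}+\frac\eps n)(1+\eps)^2T_r$.
\end{proof}

\section{Unknown Noise and High Probability}

\begin{lemma}[Selection]\label{lem:select}
Let $\wh c$ be the point among $c_1,\dots,c_N$ closest to $V$. Fix $j$, and suppose $\Gamma\ge0$ satisfies $\ip{V-\mu,c_i-c_j}\le\Gamma\norm{c_i-c_j}$ for all $i$. Then $\norm{\wh c-\mu}\le\norm{c_j-\mu}+2\Gamma$.
\end{lemma}
\begin{proof}
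Expanding $\norm{\wh c-V}^2\le\norm{c_j-V}^2$ gives
\[
\norm{\wh c-\mu}^2-\norm{c_j-\mu}^2\le2\ip{V-\mu,\wh c-c_j}\le2\Gamma\big(\norm{\wh c-\mu}+\norm{c_j-\mu}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Assume that the covering sets are nonempty subsets of $\F$. From the $i$th, choose $f_i$ with $T_r(f_i)$ at most $1+\eps$ times the infimum over that set. Hold out $\lceil\eps n\rceil$ samples, and let $V$ be their mean. Let $c_i$ be the output of Algorithm~\ref{alg:subg} for $f_i$ on the other samples. Return the $c_i$ closest to $V$.

Suppose $f$ lies in the $j$th set. Couple each noise vector optimally with one drawn from $f_j$. Since $\psi$ is $\Lambda$-Lipschitz, this changes $c_j$, in $L^2$, by at most
\[
(1+2\Lambda)W_2(f,f_j)\le(1+2\Lambda)\sigma\sqrt d/n\le\eps r\sqrt{d/n}.
\]
By Theorem~\ref{thm:subg}, the root mean squared error of $c_j$ is at most $(1+O(\eps))\sqrt{T_r(f)/n}$.

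The vector $V-\mu$ is independent of the candidates and is $\tau$-subgaussian with $\tau^2\le\sigma^2/(\eps n)$. So the least valid $\Gamma$ in Lemma~\ref{lem:select} has $\Pr[\Gamma>t]\le Ne^{-t^2/(2\tau^2)}$. Hence $\E\Gamma^2\le2\tau^2(1+\log N)$, and the lemma finishes the proof.
\end{proof}

The next bound is a product version of the two-component mixture example in \cite{GLPsym}.

\begin{proposition}\label{prop:lower}
For all $n\ge1$ and $1\le k\le d$, there is a class of $2^k$ mean-zero $\sqrt2$-subgaussian distributions with the following properties. Each has $T_r\le2\pi r^2d$ for all $r>0$. Every estimator has mean squared error at least $k/(30n)$ for some member of the class and some $\mu$.
\end{proposition}
\begin{proof}
Let $a_j=\pm1/(2\sqrt n)$ for $j\le k$, and $a_j=0$ otherwise. Let the noise have independent coordinates with laws $\frac12\delta_{-a_j}+\frac12\N(a_j,1)$. Each has mean zero and moment generating function at most $\cosh(ta_j)e^{t^2/2}\le e^{t^2}$.

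After smoothing, a coordinate has a density $p$ with $\max p\ge1/(2\sqrt{2\pi}\,r)$. Its Fisher information is at least $(\int|p'|)^2\ge4\max p^2\ge1/(2\pi r^2)$, which gives the bound on $T_r$.

Now draw the signs uniformly and set $\mu=a$. Coordinate $j$ of a sample has law $\frac12\delta_0+\frac12\N(2a_j,1)$. For $j\le k$, the KL divergence between the two signs is $1/n$ per sample, and the other coordinates carry no information about this sign. By Pinsker's inequality, any estimator gets the sign wrong with probability at least $(1-2^{-1/2})/2$. A wrong sign costs at least $1/(4n)$. Sum over $j\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hp}]
Hold out $m=\lceil\eps n\rceil$ samples. Split the rest into $k=\lceil6L/\eps^3\rceil$ groups of size $b=\lfloor(n-m)/k\rfloor$, and compute the Pitman estimator on each group. The errors $e_1,\dots,e_k$ are i.i.d.\ with mean zero and covariance at most $(\sigma^2/b)I$. By Theorem~\ref{thm:main}, $\E\norm{e_i}^2\le t:=(1+\eps)T_r/b$. Our candidates are the averages of the group estimates over all nonempty subsets of the groups.

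\emph{Some candidate is good.} For the analysis only, scan the groups in order. Let $S_i$ be the sum of the errors accepted up to step $i$. Accept $e_i$ if
\[
\norm{e_i}^2\le t/\eps\qquad\text{and}\qquad\ip{S_{i-1},e_i}\le\norm{S_{i-1}}\,\sigma/\sqrt{\eps b}.
\]
By Markov's and Chebyshev's inequalities, each step rejects with conditional probability at most $2\eps$. By the Azuma--Hoeffding inequality, at most $3\eps k$ groups are rejected, except with probability $e^{-2\eps^2k}$. By the Chernoff bound, $\sum_i\min(\norm{e_i}^2,t/\eps)\le(1+\eps)kt$, except with probability $e^{-\eps^3k/3}$. These two probabilities sum to at most $\delta/2$.

On the remaining event, $S^*=\max_i\norm{S_i}$ satisfies $(S^*)^2\le(1+\eps)kt+2kS^*\sigma/\sqrt{\eps b}$. So the average over the accepted groups has error at most
\[
\frac{\sqrt{(1+\eps)kt}+2k\sigma/\sqrt{\eps b}}{(1-3\eps)k}\le(1+O(\eps))\sqrt{\frac{T_r}n}+O\Big(\frac{\sigma}{\eps^2}\sqrt{\frac Ln}\Big).
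\]

\emph{Selecting a candidate.} There are at most $4^k$ unit vectors $u$ along differences of candidates. For each, estimate $\ip{\mu,u}$ by the median of $\Theta(k)$ block means of the held-out samples. By a union bound, with probability $1-\delta/2$ all these estimates are accurate to within
\[
\gamma=O\big(\sigma\sqrt{k/m}\big)=O\big(\eps^{-2}\sigma\sqrt{L/n}\big).
\]
Let $V$ be any point that agrees with all the estimates to within $\gamma$. One exists on this event, because $\mu$ is such a point. Return the candidate closest to $V$, and apply Lemma~\ref{lem:select} with $\Gamma=2\gamma$.
\end{proof}

\end{document}
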